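\documentclass[11pt,a4paper]{amsart}
\title{A short proof of the flat algebraicization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qt}{\widetilde{\mathbb{Q}}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\symsp}{\mathrm{Sp}^\Sigma}
\newcommand{\sset}{\mathrm{sSet}_*}
\newcommand{\sq}{\mathrm{s}\mathbb{Q}\text{-}\mathrm{mod}}
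\newcommand{\chq}{\mathrm{Ch}_\mathbb{Q}^+}
\newcommand{\Ch}{\mathrm{Ch}_\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lc}{L^{\mathrm{com}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
Williamson proved that Shipley's zig-zag between $H\Q$-modules and rational chain complexes consists of symmetric monoidal Quillen equivalences for the flat model structures. We give a short proof which constructs no equivariant model structures, needs no description of the flat fibrations, and does not assume Shipley's theorem. We also shorten the proofs of the two companion results, on commutative algebras and on their modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Homological algebra can be regarded as a part of stable homotopy theory. Robinson~\cite{Robinson} identified the derived category of a ring $k$ with the homotopy category of modules over the Eilenberg--MacLane spectrum $Hk$. For commutative $k$, Shipley~\cite{Shipley07} realized this identification by three monoidal Quillen equivalences, along which algebras and their modules can be transported. The case $k=\Q$ has become a standard step in building algebraic models for rational equivariant spectra.

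When commutative algebras are involved, one prefers the flat model structure of~\cite{Shipley04} to the usual stable one, because a cofibrant commutative algebra then has a cofibrant underlying module. Williamson~\cite{Williamson} showed that the rational zig-zag survives this change. Our purpose is to give a simpler proof of his theorem. The categories and functors in the statement are recalled in Sections~\ref{sec:spectra}--\ref{sec:main}.

\begin{thm}[{\cite[1.1 and \S5]{Williamson}}]\label{thm:main}
The flat model structures on $\symsp(\sq)$ and $\symsp(\chq)$ exist and agree with the stable ones. The adjunctions
\[
\begin{tikzcd}
\Mod_{H\Q}^{\mathrm{flat}} \arrow[r, yshift=1mm, "Z"] &
\symsp(\sq)_{\mathrm{flat}} \arrow[l, yshift=-1mm, "U"] \arrow[r, yshift=-1mm, "\varphi^*N"'] &
\symsp(\chq)_{\mathrm{flat}} \arrow[l, yshift=1mm, "L"'] \arrow[r, yshift=1mm, "D"] &
\Ch \arrow[l, yshift=-1mm, "R"]
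\end{tikzcd}
\]
are symmetric monoidal Quillen equivalences, the outer two strong and the middle one weak.
\end{thm}

The proof has three steps. Firstly, rational fixed points are a natural retract, so the flat and stable model structures on the two middle categories have the same acyclic fibrations. Secondly, linearization of symmetric spectra preserves flat cofibrations and \emph{all} stable equivalences. It is therefore left Quillen, and one never has to know what a flat fibration is. Finally, each of the four homotopy categories is compactly generated by its unit, whose graded endomorphism ring is $\Q$. The left adjoints preserve the units, and the only ring map $\Q\to\Q$ is the identity, so they are Quillen equivalences.

We then reprove the other two results of~\cite{Williamson}. More precise statements are given as Theorems~\ref{thm:comm} and~\ref{thm:modules}.

\begin{thm}[{\cite[8.4]{RS}, \cite[1.2]{Williamson}}]\label{thm:intro-comm}
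Commutative $H\Q$-algebras and commutative rational DGAs are connected by three Quillen equivalences.
\end{thm}

\begin{thm}[{\cite[1.3]{Williamson}}]\label{thm:intro-mod}
Each commutative $H\Q$-algebra $A$ determines a commutative DGA $\underline{\Theta}A$ such that $\Mod_A$, with either the stable or the flat model structure, is connected to $\Mod_{\underline{\Theta}A}$ by three weak symmetric monoidal Quillen equivalences.
\end{thm}

\subsection*{Comparison with earlier work}
The proof of Theorem~\ref{thm:main} in~\cite{Williamson} starts from genuine model structures on objects with a finite group action. It shows that these are proper, forms their Bousfield--Friedlander localizations, and identifies the results with injective model structures. The theory of Pavlov--Scholbach~\cite{PS} then supplies the flat model structures and their fibrant objects. After checking that $U$ preserves flat fibrations, one concludes by Shipley's theorem. None of these steps is needed here. Our proof of Theorem~\ref{thm:main} takes as given the stable model structures~\cite{HSS,Hovey01}, the flat model structure on ordinary symmetric spectra and modules~\cite{Shipley04}, and the point-set construction of the functors~\cite{Shipley07,Strickland}. All of these are inputs to~\cite{Williamson} as well.

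The individual ingredients have precedents, and our contribution is to show that they suffice. Williamson compares the flat and stable cofibrations by averaging lifts~\cite[\S4]{Williamson}. We apply the same averaging to fixed points, and do so at the outset, so that it also proves existence. The closest antecedent of our second step is due to Richter--Shipley~\cite[4.2, 4.3]{RS}. To control the unit of $Z\dashv U$, they observe that linearization preserves flat cofibrations and level equivalences, and they compare a flat module with its stably cofibrant replacement. That linearization preserves all stable equivalences is also known; it is used for another purpose in~\cite[\S7]{Williamson}. The argument with compact generators is standard Morita theory, as in~\cite{SSstable,Shipley01}, and its monoidal part is the criterion of Schwede--Shipley~\cite[3.17]{SSequiv}.

Richter--Shipley obtain Theorem~\ref{thm:intro-comm} by way of $E_\infty$-algebras, while White--Yau~\cite{WY} and Williamson~\cite[\S6]{Williamson} use general theorems on lifting weak monoidal Quillen equivalences. We replace these by a levelwise computation with the word-length filtration. The method goes back to Quillen~\cite[I.4]{Quillen}; for Dold--Kan comparisons of commutative monoids in symmetric sequences and spectra, see~\cite[6.5]{Richter} and~\cite[\S\S5--6]{RS}. For Theorem~\ref{thm:intro-mod} we use the same commutative DGA as~\cite{Williamson}, whose construction comes from the proof of~\cite[1.2]{Shipley07}. The argument with generators applies again there, and removes the need for cofibrant replacement of monoids and for Quillen invariance of modules.

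\subsection*{Outline of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:spectra} contain background on model categories and symmetric spectra. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:flat} and~\ref{sec:main}. Section~\ref{sec:comm} treats commutative algebras, and Section~\ref{sec:modules} treats their modules.

\subsection*{Conventions}
In displayed adjunctions the upper arrow is the left adjoint. Categories of modules and of commutative monoids carry \emph{right lifted} model structures: their fibrations and weak equivalences are those of the underlying category. The category $\Ch$ of unbounded rational chain complexes has the quasi-isomorphisms as weak equivalences and the surjections as fibrations.

\section{Preliminaries on model categories}\label{sec:prelim}

In this section we record one criterion for a Quillen adjunction and one for a Quillen equivalence.

\subsection{Quillen adjunctions}

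\begin{prop}[{Dugger~\cite[A.2]{Dugger}}]\label{prop:dugger}
A right adjoint between model categories is right Quillen provided that it preserves acyclic fibrations, and takes fibrations between fibrant objects to fibrations.
\end{prop}

Let $F\dashv G$ be a Quillen adjunction between symmetric monoidal model categories with cofibrant units, and let $G$ be lax symmetric monoidal. By adjunction there are maps $F\one\to\one$ and $F(X\otimes Y)\to FX\otimes FY$. The adjunction is \emph{weak symmetric monoidal} if these are weak equivalences for cofibrant $X$ and $Y$, and \emph{strong symmetric monoidal} if they are always isomorphisms.

\subsection{Categories generated by the unit}
In a stable symmetric monoidal model category $\cC$, write $\pi_kX=[\Sigma^k\one,X]$ for $k\in\mathbb{Z}$. Thus $\pi_*\one$ is the graded endomorphism ring of the unit.

\begin{defn}
We call $\cC$ \emph{monogenic} if its unit is cofibrant and is a compact generator of $\Ho(\cC)$. The latter means that $\pi_*$ preserves coproducts and detects zero objects in $\Ho(\cC)$.
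\end{defn}

In this case a localizing subcategory of $\Ho(\cC)$ which contains $\one$ is all of $\Ho(\cC)$, by~\cite[2.2.1]{SSstable}. The familiar examples are $\Ch$ and the modules over a commutative symmetric ring spectrum. The following lemma is standard, and we include its proof.

\begin{lem}\label{lem:unit}
Let $F:\cC\rightleftarrows\cD:G$ be a Quillen adjunction between monogenic model categories. Suppose that $G$ is lax symmetric monoidal and that $F\one\to\one$ is an isomorphism. Then the adjunction is weak symmetric monoidal. If the induced ring map $\pi_*\one_{\cC}\to\pi_*\one_{\cD}$ is bijective, then it is a Quillen equivalence.
\end{lem}

\begin{proof}
For cofibrant $Y$, the map $F(-\otimes Y)\to F(-)\otimes FY$ is a natural transformation of left Quillen functors. The objects at which the derived transformation is invertible form a localizing subcategory containing $\one$. This proves the first claim.

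For the second, consider the map of graded groups $[X,Y]_*\to[\mathbb{L}FX,\mathbb{L}FY]_*$. It is bijective for $X=Y=\one$. Both units are compact, so the objects $Y$ for which it is bijective when $X=\one$ form a localizing subcategory, which must be everything. For any fixed $Y$, the objects $X$ for which it is bijective then form a localizing subcategory containing $\one$. Hence $\mathbb{L}F$ is fully faithful. Its essential image is localizing and contains $\one$, so it is an equivalence.
\end{proof}

\section{Symmetric spectra and the stable model structure}\label{sec:spectra}

In this section we fix notation for symmetric spectra and prove two elementary lemmas about them.

Let $(\cV,K)$ be one of the pairs
\[
(\sset,S^1),\qquad (\sq,\Qt S^1),\qquad (\chq,\Q[1]).
\]
The categories are those of pointed simplicial sets, simplicial $\Q$-modules and non-negatively graded rational chain complexes, with their usual model structures. The functor $\Qt$ is reduced linearization, and $\Q[n]$ denotes $\Q$ placed in degree $n$. We call the last two cases \emph{linear}. For a chain complex, $\pi_k$ means $H_k$.

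The category $\symsp(\cV)$ of symmetric spectra consists of the modules over the commutative monoid $\Sym(K)=(K^{\otimes n})_{n\geq0}$ in symmetric sequences. It is symmetric monoidal under $\wedge$, with unit $\one=\Sym(K)$. We abbreviate $\symsp(\sset)$ to $\symsp$, and write $F_n$ for the left adjoint of $X\mapsto X_n$. An \emph{$\Omega$-spectrum} is a levelwise fibrant spectrum whose adjoint structure maps $X_n\to\underline{\Hom}(K,X_{n+1})$ are weak equivalences.

The \emph{stable model structure} is a left Bousfield localization of the projective level model structure. We use the following standard properties; see~\cite{HSS}, \cite[\S8]{Hovey01} and~\cite[3.3.16]{Hirschhorn}.
\begin{itemize}
\item It is stable and symmetric monoidal, with cofibrant unit. Its generating cofibrations are the maps $F_ni$ with $i$ a generating cofibration of $\cV$.
\item Level equivalences are stable equivalences, and the acyclic fibrations are the levelwise acyclic fibrations.
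\item The fibrant objects are the $\Omega$-spectra, and the fibrations between them are the level fibrations. For an $\Omega$-spectrum $X$ there are natural isomorphisms $\pi_kX\cong\pi_{k+n}X_n$ whenever $k+n\geq0$.
\end{itemize}

\begin{lem}\label{lem:level}
Let $F$ be a left Quillen functor out of the stable model structure on $\symsp(\cV)$. If $F$ takes level equivalences to weak equivalences, then it takes all stable equivalences to weak equivalences.
\end{lem}

\begin{proof}
A functorial cofibrant replacement $cX\to X$ is a level equivalence, so $FcX\to FX$ is a weak equivalence. The functor $Fc$ preserves weak equivalences by Ken Brown's lemma.
\end{proof}

In the linear cases, $V\to\underline{\Hom}(K,K\otimes V)$ is a weak equivalence and $\pi_k\underline{\Hom}(K,V)\cong\pi_{k+1}V$ for $k\geq0$. So $X$ is an $\Omega$-spectrum exactly when
\begin{equation}\label{eq:omega}
\pi_k(K\otimes X_n)\longrightarrow\pi_kX_{n+1}\quad\text{is bijective for all $k\geq1$ and $n\geq0$.}
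\end{equation}

\begin{lem}\label{lem:monogenic}
In the linear cases the stable model structure is monogenic, and $\pi_*\one$ is $\Q$ concentrated in degree zero.
\end{lem}

\begin{proof}
By~\eqref{eq:omega}, the unit is an $\Omega$-spectrum, and so is any direct sum of $\Omega$-spectra. The formula $\pi_kX\cong\pi_{k+n}X_n$ now gives $\pi_*\one=\Q$ and shows that $\pi_*$ preserves coproducts. It also shows that an $\Omega$-spectrum with $\pi_*X=0$ is level equivalent to zero.
\end{proof}

\section{The flat model structures}\label{sec:flat}

In this section we prove the first assertion of Theorem~\ref{thm:main}. Consider the following condition on a map $X\to Y$ in $\symsp(\cV)$:
\begin{equation}\label{eq:flat}
X_n^H\longrightarrow Y_n^H\quad\text{is an acyclic fibration in $\cV$ for all $n\geq0$ and all $H\leq\Sigma_n$.}
\end{equation}

\begin{defn}
A \emph{flat cofibration} is a map with the left lifting property against all maps satisfying~\eqref{eq:flat}. The \emph{flat model structure} has the flat cofibrations as cofibrations and the stable equivalences as weak equivalences. Imposing~\eqref{eq:flat} only for $n\geq1$ defines the \emph{positive flat} variant.
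\end{defn}

This agrees with the definition in~\cite[\S4]{Williamson}. There one lifts against levelwise acyclic fibrations for the `blended' model structures on $\Sigma_n$-objects. These have the genuine cofibrations by definition, so their acyclic fibrations are the maps which are acyclic fibrations on all fixed points.

On $\symsp$ the flat model structure was constructed in~\cite[\S2]{Shipley04}. It is symmetric monoidal, satisfies the monoid axiom, and lifts to a symmetric monoidal model structure on the modules over any commutative symmetric ring spectrum. This gives $\Mod_{H\Q}^{\mathrm{flat}}$. It has a cofibrant unit and the usual homotopy category, so it is monogenic with $\pi_*\one=\Q$. In the linear cases there is nothing to construct.

\begin{prop}\label{prop:flat}
In $\symsp(\sq)$ and $\symsp(\chq)$ the flat cofibrations are the stable cofibrations. Hence the flat model structure exists and equals the stable model structure.
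\end{prop}

\begin{proof}
The idempotent $|H|^{-1}\sum_{h\in H}h$ makes $X_n^H\to Y_n^H$ a retract of $X_n\to Y_n$. Therefore~\eqref{eq:flat} holds if and only if $X\to Y$ is a levelwise acyclic fibration.
\end{proof}

Restricted to $n\geq1$, the same argument identifies the positive flat and positive stable model structures in the linear cases.

\section{The algebraicization theorem for the flat model structures}\label{sec:main}

In this section we complete the proof of Theorem~\ref{thm:main}. We begin by recalling the functors from~\cite[\S\S2,~4]{Shipley07}; only their point-set properties are used.

\begin{itemize}
\item Levelwise linearization $\Qt\colon\symsp\to\symsp(\sq)$ is strong symmetric monoidal, and its right adjoint is the forgetful functor $\Ut$. As $\Ut\one=H\Q$, the functor $\Ut$ lifts to a functor $U$ with values in $H\Q$-modules. The left adjoint $Z$ of $U$ satisfies $Z(H\Q\wedge X)\cong\Qt X$ and is strong symmetric monoidal.

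\item We write $W$ for $\varphi^*N$. It applies the normalization $N\colon\sq\to\chq$ in each level. The structure maps of $WX$ are
\[
\Q[1]\otimes NX_n=N\Qt S^1\otimes NX_n\xrightarrow{\ \nabla\ }N(\Qt S^1\otimes X_n)\longrightarrow NX_{n+1}.
\]
Here $\nabla$ is the shuffle map, which is associative and symmetric, and is a quasi-isomorphism by the Eilenberg--Zilber theorem. It makes $W$ lax symmetric monoidal. The left adjoint of $W$ is $L$. Maps $\one\to X$ and maps $\one\to WX$ both correspond to $0$-simplices of $X_0$, so $L\one\to\one$ is an isomorphism.

\item The functor $R$ is given by $(RY)_n=C_0(\Q[n]\otimes Y)$, where $C_0\colon\Ch\to\chq$ is the connective cover and $\Sigma_n$ acts on $\Q[n]$ by the sign. Its left adjoint $D$ is strong symmetric monoidal~\cite{Strickland}.
\end{itemize}

\begin{lem}\label{lem:stable}
The functors $\Ut$, $W$ and $R$ are right Quillen for the stable model structures.
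\end{lem}

\begin{proof}
In each level they are given by right Quillen functors, namely the forgetful functor, $N$ and $C_0(\Q[n]\otimes-)$. Acyclic fibrations, and fibrations between $\Omega$-spectra, are determined levelwise. So by Proposition~\ref{prop:dugger} it suffices to see that fibrant objects go to $\Omega$-spectra. For $\Ut$ this holds because the underlying simplicial set of $\underline{\Hom}(\Qt S^1,V)$ is $\underline{\Hom}(S^1,V)$. For $W$ it follows from~\eqref{eq:omega}, since $\nabla$ is a quasi-isomorphism. For $RY$, the map in~\eqref{eq:omega} is the identity of $H_{k-n-1}Y$.
\end{proof}

The next proposition is the whole passage from the stable to the flat model structure on $H\Q$-modules.

\begin{prop}\label{prop:key}
The functor $\Qt$ preserves flat cofibrations and all stable equivalences. Consequently $\Qt\dashv\Ut$ and $Z\dashv U$ are Quillen adjunctions for the flat model structures.
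\end{prop}

\begin{proof}
The forgetful functor $\sq\to\sset$ preserves fixed points and acyclic fibrations. So $\Ut$ preserves condition~\eqref{eq:flat}, and by adjunction $\Qt$ preserves flat cofibrations. A weak equivalence of simplicial sets is a rational homology isomorphism, so $\Qt$ preserves level equivalences. By Lemmas~\ref{lem:stable} and~\ref{lem:level} it preserves all stable equivalences.

Thus $\Qt$ is left Quillen for the flat model structures, and $\Ut$ is right Quillen. Fibrations and weak equivalences of $H\Q$-modules are those of the underlying spectra, so $U$ is right Quillen too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:flat}. Given this, Lemma~\ref{lem:stable} and Proposition~\ref{prop:key} show that the three adjunctions are Quillen. Their right adjoints are lax symmetric monoidal and their left adjoints preserve the units. All four model categories are monogenic with $\pi_*\one=\Q$; for the middle two this is Lemma~\ref{lem:monogenic}. A ring map $\Q\to\Q$ is the identity, so Lemma~\ref{lem:unit} shows that all three adjunctions are weak symmetric monoidal Quillen equivalences. The outer two are strong because $Z$ and $D$ are strong symmetric monoidal.
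\end{proof}

\begin{rem}
If one assumes Shipley's theorem for the stable model structures, as is done in~\cite{Williamson}, then only Lemma~\ref{lem:level} and Propositions~\ref{prop:flat} and~\ref{prop:key} are needed. The identity functor from the stable to the flat model structure on $H\Q$-modules is a left Quillen equivalence, and two-out-of-three finishes the proof.
\end{rem}

\section{Passage to commutative algebras}\label{sec:comm}

In this section we lift the zig-zag to commutative monoids. From here on we use three further results from the literature, all of which are also used in~\cite{Williamson}.

\begin{enumerate}
\item[(a)] The categories $\symsp(\sq)$, $\symsp(\chq)$ and $\Ch$ satisfy the monoid axiom, and $U$, $W$ and $R$ preserve all weak equivalences~\cite[2.9, 2.10]{Shipley07}.
\item[(b)] The positive flat model structure lifts to commutative $H\Q$-algebras, and each cofibrant object there is cofibrant in $\Mod_{H\Q}^{\mathrm{flat}}$~\cite[3.2, 4.3]{Shipley04}.
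\item[(c)] Let $\cC$ be a combinatorial symmetric monoidal model category satisfying the monoid axiom. Suppose that for each acyclic cofibration $j$ and each $k\geq1$, the quotient $j^{\square k}/\Sigma_k$ of the $k$-fold pushout-product is an acyclic cofibration. Then the category $\CMon(\cC)$ of commutative monoids has a right lifted model structure~\cite[3.2]{White}. Its generating cofibrations are obtained from those of $\cC$ by the free commutative monoid functor $\PP$.
\end{enumerate}

In the three categories listed in (a), averaging makes $j^{\square k}/\Sigma_k$ a retract of $j^{\square k}$. So (c) applies to them, and no positive model structure is needed there. We first deal with $D\dashv R$; compare~\cite[4.8]{Shipley07}.

\begin{lem}\label{lem:D}
The unit $X\to RDX$ is a stable equivalence for every $X$ in $\symsp(\chq)$.
\end{lem}

\begin{proof}
The complex $DX$ is the colimit of $n\mapsto\Q[-n]\otimes X_n$ over finite sets and injections, where $\Sigma_n$ acts on $\Q[-n]$ by the sign~\cite{Strickland}. Every injection is a standard inclusion followed by a permutation, so this is the sequential colimit
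\[
DX=\colim_n\,(\Q[-n]\otimes X_n)_{\Sigma_n}.
\]
Sequential colimits and rational coinvariants of finite groups are exact. Thus $D$ takes level equivalences to quasi-isomorphisms, and by Lemma~\ref{lem:level} it preserves all weak equivalences. So does $R$. We may therefore assume that $X$ is cofibrant, and then Theorem~\ref{thm:main} applies.
\end{proof}

The middle adjunction needs a computation, since $L$ is only oplax monoidal. Let $\cV$ be linear and fix $n\geq0$. For $A\in\symsp(\cV)$ and $C\in\cV$, let $T_k(A,C)$ be the symmetric sequence underlying $A\wedge(F_nC)^{\wedge k}/\Sigma_k$. It vanishes in levels below $nk$, and
\begin{equation}\label{eq:T}
T_k(A,C)_{m+nk}=\Q[\Sigma_{m+nk}]\otimes_{\Q[\Sigma_m\times\Sigma_k]}(A_m\otimes C^{\otimes k}).
\end{equation}
Here $\Sigma_k$ permutes the copies of $C$, and maps to $\Sigma_{m+nk}$ by permuting $k$ blocks of size $n$.

Now let $A$ be a commutative monoid, let $V\subseteq V'$ in $\cV$, and let $V\to A_n$ be a map. Form the pushout of commutative monoids
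\begin{equation}\label{eq:cell}
A'=A\wedge_{\PP F_nV}\PP F_nV'.
\end{equation}
Multiplication gives maps $\mu_k\colon T_k(A,V')\to A'$. Write $A'\langle k\rangle$ for the sum of the images of $\mu_0,\dots,\mu_k$, and put $A'\langle-1\rangle=0$.

\begin{lem}\label{lem:filtration}
The $A'\langle k\rangle$ exhaust $A'$, and $\mu_k$ induces an isomorphism
\[
T_k(A,V'/V)\cong A'\langle k\rangle/A'\langle k-1\rangle.
\]
\end{lem}

\begin{proof}
These are assertions about the kernels and images of given maps. They can be checked after forgetting the differentials or the simplicial operators, which commutes with all the constructions involved. Then $V'=V\oplus C$ for some $C$, and
\[
A'=A\wedge\PP F_nC=\bigoplus_{j\geq0}T_j(A,C).
\]
Since $V$ maps into $A$, the map $\mu_k$ sends any tensor with a factor in $V$ into the summands with $j<k$. Hence $A'\langle k\rangle=\bigoplus_{j\leq k}T_j(A,C)$, and modulo $A'\langle k-1\rangle$ the map $\mu_k$ is the projection onto $T_k(A,C)$.
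\end{proof}

The functor induced by $W$ on commutative monoids preserves limits and filtered colimits. The categories are locally presentable, so it has a left adjoint $\Lc$. If $\Gamma$ denotes the Dold--Kan inverse of $N$, then comparing right adjoints gives $\Lc\PP F_nV\cong\PP F_n\Gamma V$.

\begin{prop}\label{prop:DK}
For each cofibrant $A$ in $\CMon(\symsp(\chq))$, the unit $\eta_A\colon A\to W\Lc A$ is a level equivalence.
\end{prop}

\begin{proof}
For the initial object $\Sym(\Q[1])$, the unit is an iterated shuffle map in each level, and so is a level equivalence. The property passes to retracts and filtered colimits, because $\Lc$, $W$ and homology preserve these. It therefore suffices to pass from $A$ to a pushout $A'$ as in~\eqref{eq:cell}.

Put $B=\Lc A$ and $B'=\Lc A'$, so that $B'=B\wedge_{\PP F_n\Gamma V}\PP F_n\Gamma V'$. For any $C$ in $\chq$, the composite
\[
A_m\otimes C^{\otimes k}\xrightarrow{\ \eta_A\otimes1\ }NB_m\otimes(N\Gamma C)^{\otimes k}\xrightarrow{\ \nabla\ }N\bigl(B_m\otimes(\Gamma C)^{\otimes k}\bigr)
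\]
is $\Sigma_m\times\Sigma_k$-equivariant, and it is a quasi-isomorphism by the hypothesis on $A$. Tensoring over $\Q[\Sigma_m\times\Sigma_k]$ is exact by Maschke's theorem and commutes with $N$. So~\eqref{eq:T} gives a level equivalence
\[
\tau_C\colon T_k(A,C)\longrightarrow NT_k(B,\Gamma C),
\]
natural in $C$.

The map $\eta_{A'}$ is multiplicative, extends $\eta_A$, and is given on $V'$ by the canonical map $V'\cong N\Gamma V'\to NB'_n$. The product on $WB'$ is defined using $\nabla$, so $\eta_{A'}\circ\mu_k=N\mu_k\circ\tau_{V'}$. Thus $\eta_{A'}$ carries $A'\langle k\rangle$ into $N(B'\langle k\rangle)$. By Lemma~\ref{lem:filtration} and the exactness of $N$, it induces $\tau_{V'/V}$ on the $k$th filtration quotient. The five lemma and passage to the union show that $\eta_{A'}$ is a level equivalence.
\end{proof}

\begin{thm}\label{thm:comm}
With the model structures given by \textup{(b)} and \textup{(c)}, the adjunctions
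\[
\begin{tikzcd}[column sep=1.8em]
\CMon(\Mod_{H\Q}) \arrow[r, yshift=1mm, "Z"] &
\CMon(\symsp(\sq)) \arrow[l, yshift=-1mm, "U"] \arrow[r, yshift=-1mm, "W"'] &
\CMon(\symsp(\chq)) \arrow[l, yshift=1mm, "\Lc"'] \arrow[r, yshift=1mm, "D"] &
\CMon(\Ch) \arrow[l, yshift=-1mm, "R"]
\end{tikzcd}
\]
are Quillen equivalences.
\end{thm}

\begin{proof}
The outer adjunctions lift to commutative monoids because $Z$ and $D$ are strong symmetric monoidal. The three right adjoints preserve fibrations and acyclic fibrations by Theorem~\ref{thm:main}; for $U$, note that a flat fibration is a positive flat fibration. On the underlying categories they are right Quillen equivalences which preserve all weak equivalences, so they also detect weak equivalences.

By~\cite[1.3.16]{Hovey99}, it remains to check that each unit is a weak equivalence at cofibrant commutative monoids. For $Z\dashv U$ this follows from (b) and Theorem~\ref{thm:main}. For the other two adjunctions it is Proposition~\ref{prop:DK} and Lemma~\ref{lem:D}.
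\end{proof}

\section{Modules over a commutative algebra}\label{sec:modules}

In this section we deduce Theorem~\ref{thm:intro-mod} by applying Lemma~\ref{lem:unit} to categories of modules. Throughout, $\symsp$ may carry either the stable or the flat model structure; both satisfy the monoid axiom~\cite{HSS,Shipley04}.

\begin{lem}\label{lem:modules}
Let $G\colon\cD\to\cC$ be one of $\Ut$, $W$ and $R$. Let $S\in\cC$ and $T\in\cD$ be commutative monoids, and let $f\colon S\to GT$ be a weak equivalence of monoids. Then $f^*G\colon\Mod_T\to\Mod_S$ is the right adjoint of a weak symmetric monoidal Quillen equivalence.
\end{lem}

\begin{proof}
We first check that $\Mod_S$ is monogenic; the same argument applies to $\Mod_T$. By the monoid axiom it is a symmetric monoidal model category~\cite[4.1]{SS00}. The functor $S\otimes-$ is left Quillen and strong monoidal, so the unit $S$ is cofibrant and its suspension is invertible under the derived tensor product. Hence $\Mod_S$ is stable. By adjunction, $\pi_*$ of a module is $\pi_*$ of its underlying object, so it detects zero objects. Coproducts of modules are formed in $\cC$, where they preserve all weak equivalences: this is clear for complexes, and follows for spectra by the argument of Lemma~\ref{lem:level}. So $\pi_*$ preserves coproducts in $\Ho(\Mod_S)$.

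The functor $f^*G$ preserves limits and filtered colimits, so it has a left adjoint $F'$. It is right Quillen because $G$ is. The maps $GM\otimes GM'\to G(M\otimes_TM')$ are $S$-balanced, and together with $f$ they make $f^*G$ lax symmetric monoidal. Since the left adjoint of $G$ preserves the unit, we have
\[
\Hom_T(T,M)\cong\cD(\one,M)\cong\cC(\one,GM)\cong\Hom_S(S,f^*GM),
\]
and therefore $F'S\to T$ is an isomorphism. As $G$ preserves all weak equivalences by (a), the derived unit at $S$ is $f$. By adjunction, the ring map $\pi_*S\to\pi_*T$ induced by $F'$ is identified with $\pi_*f$, which is bijective. Now Lemma~\ref{lem:unit} applies.
\end{proof}

For a commutative $H\Q$-algebra $A$, regard $\Qt A$ as a commutative monoid in $\symsp(\sq)$ and put
\[
\underline{\Theta}A=DW\Qt A.
\]
This is a commutative DGA, since $W$ and $D$ are lax symmetric monoidal. It is the DGA written $D\varphi^*N\alpha^*\Qt A$ in~\cite[\S7]{Williamson}, where $\alpha^*$ forgets the action of $\Qt H\Q$.

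\begin{thm}\label{thm:modules}
For every commutative $H\Q$-algebra $A$, and for either the stable or the flat model structure on $\Mod_A$, there are weak symmetric monoidal Quillen equivalences
\[
\begin{tikzcd}
\Mod_A \arrow[r, yshift=1mm] &
\Mod_{\Qt A} \arrow[l, yshift=-1mm, "\Ut"] \arrow[r, yshift=-1mm, "W"'] &
\Mod_{W\Qt A} \arrow[l, yshift=1mm] \arrow[r, yshift=1mm] &
\Mod_{\underline{\Theta}A}. \arrow[l, yshift=-1mm, "R"]
\end{tikzcd}
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:modules} it suffices to show that the monoid maps
\[
A\longrightarrow\Ut\Qt A,\qquad W\Qt A\xrightarrow{\ =\ }W\Qt A,\qquad W\Qt A\longrightarrow RDW\Qt A
\]
are weak equivalences, where the outer two are adjunction units. For the third this is Lemma~\ref{lem:D}. For the first, $\Ut$ and $\Qt$ preserve all weak equivalences, so we may replace $A$ by a stably cofibrant replacement $X$ of its underlying spectrum. The unit at $X$ factors as
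\[
X\longrightarrow H\Q\wedge X\longrightarrow UZ(H\Q\wedge X)\cong\Ut\Qt X.
\]
By Serre's finiteness theorem the left-hand map is rationalization, and it is a weak equivalence because $\pi_*X\cong\pi_*A$ is rational. The right-hand map is a weak equivalence by Theorem~\ref{thm:main} and (a), since $H\Q\wedge X$ is a cofibrant module.
\end{proof}

\end{document}
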